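\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}

\title[Large solutions of the Vlasov--Poisson--Landau system]{Relaxation to equilibrium for large solutions of the Vlasov--Poisson--Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vlasov--Poisson--Landau system, renormalized solutions, Bogovskii operator, large-time behavior.}

\begin{document}

\begin{abstract}
We consider the Vlasov--Poisson--Landau system with Coulomb collisions on the three-dimensional torus, far from equilibrium. We prove that every renormalized solution, with or without defect measure, approaches the set of spatially uniform Maxwellians strongly in $L^1$, and that its electric field tends to zero. Only the bounds on mass, energy and entropy are used. The mean distance to equilibrium over $[0,T]$ is $O(1/\log\log T)$, and it is $O((\log T)^{-1/3})$ for the Landau equation without field. The proof complements the entropy dissipation with a Bogovskii type crossing term. We apply this term to a small power of the distribution function, which brings out the fast particles and makes the field a perturbation.
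\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time dynamics of a collisional electron gas on $\T^3=\R^3/\mathbb Z^3$ with a uniform ionic background. The distribution function $f(t,x,v)\ge0$ has unit mass and solves the Vlasov--Poisson--Landau system
\begin{equation}\label{VPL}
\begin{aligned}
&\pa_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=Q(f),\qquad x\in\T^3,\quad v\in\R^3,\quad t>0,\\
&E=-\nabla_xV,\qquad -\Delta_xV=\kappa(\rho-1),\qquad \rho=\int_{\R^3}f\,dv,\qquad\int_{\T^3}V\,dx=0.
\end{aligned}
\end{equation}
The collision operator is
\[
Q(f)=\nabla_v\cdot\int_{\R^3}a(v-v_*)\big(f_*\nabla f-f(\nabla f)_*\big)\,dv_*,\qquad a(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big),
\]
where a star denotes evaluation at $v_*$. The coupling constant $\kappa\ge0$ is arbitrary, and $\kappa=0$ gives the inhomogeneous Landau equation.

Collisions drive $f$ towards a Maxwellian in $v$ at each point $x$. One expects that transport and the field then remove the dependence on $x$, whatever the size of the data. Near a Maxwellian this was proved by Guo \cite{Guo}; see also \cite{CLN} for the weakly collisional regime. For spatially homogeneous solutions, large data are treated in \cite{CDH}.

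Much less is known for large inhomogeneous data. Compactness arguments give convergence without a rate for the cutoff Boltzmann equation \cite{Li1}, and they were applied to the Vlasov--Poisson--Boltzmann system in \cite{DD}. The quantitative theory of Desvillettes and Villani \cite{DV} has no self-consistent field, and it assumes smoothness, decay and positivity uniformly in time. Recent work on the cutoff Boltzmann equation without field removes the smoothness. It still assumes pointwise upper and lower bounds \cite{Lee}, or a weighted $L^1_vL^\infty_x$ bound \cite{HJKLP}. No such bound is known for large solutions of \eqref{VPL}. To our knowledge, it has remained open whether these solutions relax at all, and no rate was available even for $\kappa=0$.

Our aim is to prove relaxation, with a rate, from the physical bounds alone. We start from the method of Choi \cite{Choi} for the isothermal Euler alignment system. There the dissipation does not see the density. The missing control is recovered by differentiating the crossing term
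\begin{equation}\label{cross0}
\int\rho(u-m_c)\cdot\mathcal B[\rho-1]\,dx,\qquad \mathcal B=\nabla\Delta^{-1},
\end{equation}
where $u$ is the velocity and $m_c$ the total momentum. This needs no smallness of $\rho-1$, but it needs $L^\infty$ bounds. The same corrector appears in hypocoercivity \cite{DMS}, and it is used under macroscopic bounds in \cite{CKS}.

There are two obstacles to using it for \eqref{VPL}. First, the gas may contain vacuum or cold dense regions, so the moment equations cannot be closed. We therefore work with a bounded function of $f$, and we replace the velocity weight in \eqref{cross0} by a kernel whose Fourier transform is nearly monotone. Multipliers of this kind were used for averaging lemmas by Jabin, Lin and Tadmor \cite{JLT}.

Second, the field is large, and it can prevent phase mixing, as the Bernstein--Greene--Kruskal waves show \cite{BGK}. Our main new step is to apply the crossing term to $f^\theta$ with $\theta\ll1$. A power of a Maxwellian is again a Maxwellian, so $f^\theta$ inherits the structure imposed by the entropy dissipation. But it lives at speeds $|v|\sim\theta^{-1/2}$, where the field is a perturbation of size $\theta$. We compute the response to this perturbation up to an error $\theta^{3/2}$. Taking the power $1/\theta$ then gives the Boltzmann relation $\rho\approx Ce^{-\lambda V}$, and the Poisson equation forces $\rho\approx1$.

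We use the following notation. Constants $c,C>0$ depend only on $\kappa$ and on the bound $\Lambda$ in Definition \ref{def}, unless stated otherwise. $B_R$ is the centered ball of radius $R$ in $\R^3$, and $\langle v\rangle=(1+|v|^2)^{1/2}$. The cutoff $\chi_R=\chi(\cdot/R)$ is smooth, takes values in $[0,1]$, equals $1$ on $B_R$ and is supported in $B_{2R}$. We write $\bar u=\int_{\T^3}u\,dx$ and $\tilde u=u-\bar u$. Finally, $\mathcal P$ is the span of $1,v_1,v_2,v_3,|v|^2$, with a fixed norm $|\cdot|$.

\subsection{Renormalized solutions}
The entropy dissipation is
\[
D(t)=\int_{\T^3}d(t,x)\,dx,\qquad d=2\iint\big|a(v-v_*)^{1/2}(\nabla_v-\nabla_{v_*})\sqrt{ff_*}\big|^2\,dv\,dv_*.
\]
Finite dissipation implies $\sqrt f(t,x,\cdot)\in H^1_{loc}$ for a.e.\ $(t,x)$, see \cite{Des}, and we regard this property as part of the definition below. We call $\beta\in C^2([0,\infty))$ \emph{admissible} if it is nonnegative, nondecreasing and concave, and
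\[
N(\beta):=1+\sup_{z\ge0}\big(\beta+(1+z)\beta'+(1+z)^2|\beta''|\big)<\infty .
\]
With $\mathbb A=a*_vf$ and $\mathbf b=(\nabla\cdot a)*_vf$, the renormalized form of $\beta'(f)Q(f)$ is
\begin{equation}\label{Qbeta}
\Q_\beta=-\beta''(f)\,\mathbb A\nabla_vf\cdot\nabla_vf+\nabla_v\cdot\big(\nabla_v\cdot(\mathbb A\beta(f))-2\mathbf b\beta(f)\big)+8\pi f\big(f\beta'(f)-\beta(f)\big).
\end{equation}

\begin{definition}\label{def}
A nonnegative function $f$, weakly continuous from $[0,\infty)$ to $L^1(\T^3\times\R^3)$, is a renormalized solution of \eqref{VPL} with bound $\Lambda$ if the following hold.
\begin{enumerate}
\item For all $t\ge0$,
\[
\iint f=1,\qquad \iint|v|^2f+\int|E|^2\le\Lambda,\qquad\iint f\log f+\int_0^tD\,ds\le\Lambda.
\]
\item $\pa_t\rho+\nabla_x\cdot\int vf\,dv=0$ in distributions.
\item For each admissible $\beta$ there is a Radon measure $\nu_\beta\ge0$, the defect measure, such that
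\begin{equation}\label{ren}
(\pa_t+v\cdot\nabla_x+E\cdot\nabla_v)\beta(f)=\Q_\beta+\nu_\beta\quad\text{in distributions.}
\end{equation}
\end{enumerate}
\end{definition}

This is the large-data notion developed for the Landau equation in \cite{Li2,Vil,AV}, written with the force term. Classical solutions with sufficient decay in $v$ satisfy it with $\nu_\beta=0$, and with $\Lambda$ determined by the initial energy and entropy. We neither use nor prove an existence theorem.

\subsection{Main results}
Let $\mathcal M$ be the set of uniform Maxwellians of unit mass,
\[
M(v)=(2\pi\Theta)^{-3/2}e^{-|v-\mathrm u|^2/(2\Theta)},\qquad \mathrm u\in\R^3,\quad\Theta>0.
\]
We measure the distance to equilibrium by
\[
\F(t):=\inf_{M\in\mathcal M}\|f(t)-M\|_{L^1(\T^3\times\R^3)}\le2 .
\]

\begin{theorem}\label{thm:conv}
Every renormalized solution of \eqref{VPL} satisfies
\[
\lim_{t\to\infty}\F(t)=0,\qquad\lim_{t\to\infty}\|E(t)\|_{L^p}=0\quad\text{for }1\le p<2 .
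\]
If the defect measures vanish, there are $C,\varepsilon_0>0$ such that
\begin{equation}\label{point}
\F(t)\le C\Big(\log\log\frac1\varepsilon\Big)^{-1/2}\quad\text{whenever }t\ge2\text{ and }\int_{t-2}^{t+2}D\,ds\le\varepsilon\le\varepsilon_0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:rate}
Every renormalized solution of \eqref{VPL} satisfies
\[
\frac1T\int_0^T\F(t)\,dt\le\frac C{\log\log T},\qquad T\ge16.
\]
If $\kappa=0$, the right side can be replaced by $C(\log T)^{-1/3}$.
\end{theorem}

\begin{remark}
The constants in \eqref{point} and in Theorem \ref{thm:rate} are obtained without compactness arguments. Theorem \ref{thm:rate} uses the solution only on $[0,T]$. Since $\int_0^\infty D\le C$, estimate \eqref{point} shows that a solution without defect spends a total time of at most $\exp\exp(C/s^2)$ at distance greater than $s\in(0,1)$ from $\mathcal M$.
\end{remark}

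\begin{remark}
The Maxwellians we find satisfy $|\mathrm u|+\Theta+\Theta^{-1}\le C$. We do not prove that the limit temperature is unique, because Definition \ref{def} does not prevent energy from being lost or from escaping to large velocities. We also do not claim that the rates are optimal.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:pre} collects the consequences of the entropy inequality and introduces the crossing term. In Section \ref{sec:win} we show that $f$ is close to equilibrium on a time window with small dissipation. The two theorems are deduced in Section \ref{sec:lt}, where we also treat hard-sphere collisions.

\section{Preliminaries}\label{sec:pre}

\subsection{Entropy estimates}

\begin{lemma}\label{lem:ent}
We have $\int_0^\infty D\,dt\le C$, and the following hold at every time.
\begin{enumerate}
\item Let $0<s\le1/2$. If $|Z|\le s$, or if $Z=Z'\times\R^3$ with $|Z'|\le s$, then $\iint_Zf\le C/\log(1/s)$.
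\item There are $R_0\ge1$ and $c_0,C_0>0$ such that the set of $x$ with
\[
\|\langle v\rangle\sqrt f\|_{L^2_v}\le C_0\quad\text{and}\quad\int_{B_{R_0}}\sqrt f\,dv\ge c_0
\]
has measure at least $c_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality $f\log^-f\le|v|^2f+Ce^{-|v|^2/2}$ gives $\iint f|\log f|+\int_0^tD\le C$. For (1), split the integral at $f=s^{-1/2}$. In the second case, first discard the velocities $|v|>s^{-1/6}$ by the energy bound.

For (2), choose $R_0,K_0$ so that $m(x)=\int_{B_{R_0}}\min(f,K_0)\,dv$ has integral at least $1/2$. Since $m\le K_0|B_{R_0}|$, we have $m\ge1/4$ on a set of measure at least $c$. On that set $\int_{B_{R_0}}\sqrt f\ge1/(4\sqrt{K_0})$. Chebyshev's inequality removes the points of large energy.
\end{proof}

The next lemma shows that the collision term is small when the dissipation is small.

\begin{lemma}\label{lem:Q}
Let $\beta$ be admissible and $R\ge1$. Then $\Q_\beta=\nabla_v\cdot F_1+F_0$, where for a.e.\ $t$
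\[
\iint_{\T^3\times B_R}(|F_0|+|F_1|)\le CN(\beta)R\,(\sqrt D+D).
\]
\end{lemma}
\begin{proof}
Fix $(t,x)$ with $d<\infty$. Set $N=N(\beta)$, $g=\sqrt f$ and
\[
q=a^{1/2}\big(g_*\nabla g-g(\nabla g)_*\big),\qquad \mathfrak q^2=\int|q|^2dv_*,
\]
so that $\int\mathfrak q^2dv=d/2$. Since $f\in L^1\cap L^3_{loc}$, the matrix $\mathbb A$ is locally bounded, $\mathbf b\in W^{1,3}_{loc}$ and $\nabla\cdot\mathbf b=-8\pi f$. An integration by parts in $v_*$ gives
\[
\mathcal J:=\mathbb A\nabla f-\mathbf bf=2g\int g_*a^{1/2}q\,dv_*.
\]
Hence $|Z\cdot\mathcal J|\le2g\mathfrak q(\mathbb AZ\cdot Z)^{1/2}$ for all $Z\in\R^3$. By the product rule, \eqref{Qbeta} has the stated form with $F_1=\beta'\mathcal J$ and $F_0=-\beta''\nabla f\cdot\mathcal J$.

Let $\mathcal I=\int\chi_R|\beta''|\mathbb A\nabla f\cdot\nabla f\,dv$, which is finite. We have $\int_{B_{2R}}|\mathbb A|\le CR^2\rho$ and $\int_{B_{2R}}|\mathbf b|\le CR\rho$. Since $g\beta'\le N$ and $f|\beta''|\le N$, it follows that
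\[
\int_{B_{2R}}|F_1|\le CNR\sqrt{\rho d},\qquad\int\chi_R|F_0|\le C\sqrt{N\mathcal Id}.
\]
Testing \eqref{Qbeta} with $\chi_R$ yields
\[
\mathcal I\le CN\rho+|\langle\Q_\beta,\chi_R\rangle|\le CN\rho+CN\sqrt{\rho d}+C\sqrt{N\mathcal Id}.
\]
Thus $\mathcal I\le CN(\rho+d)$, and we conclude by integrating in $x$.
\end{proof}

For $u\in L^2(B_R)$ we define
\[
r_R(u)=\inf_S\big\||v-v_*|\,(uu_*-S)\big\|_{L^2(B_R\times B_R)}.
\]
The infimum is over all $S\in L^2_{loc}(\R^6)$ which depend only on $v+v_*$ and $|v-v_*|$. Note that $r_R(e^p)=0$ for $p\in\mathcal P$.

\begin{lemma}\label{lem:sph}
Let $F=\sqrt{ff_*}$, and let $[F]$ be its average over the direction of $v-v_*$ at fixed $v+v_*$ and $|v-v_*|$. Then, for $R\ge1$,
\[
r_R(\sqrt f)^2\le\iint_{B_R\times B_R}|v-v_*|^2\,|F-[F]|^2\le CR^5d.
\]
\end{lemma}
\begin{proof}
Write $z=v-v_*=|z|\sigma$. Then $d=8\iint|z|^{-3}|\nabla_\sigma F|^2$. By the Poincar\'e inequality on $\mathbb S^2$, this is at least $16\iint|z|^{-3}|F-[F]|^2$.
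\end{proof}

\subsection{Stability of Maxwellians and a Bogovskii type estimate}
We need a stable version of Boltzmann's characterization of Maxwellians. Testing with affine functions, as we do below, follows Desvillettes \cite{Des}. Our version is in weak form, and only the reference function $G$ has to be nondegenerate.

\begin{lemma}\label{lem:rig}
Fix $R_0\ge1$ and $c_0,C_0>0$. Let $G\ge0$ satisfy $\|G\|_{L^2(B_{R_0+1})}\le C_0$ and $\int_{B_{R_0}}G\ge c_0$. There is $p_G\in\mathcal P$ with $|p_G|\le C$ such that
\[
\|u-e^{p_G}\|_{L^2(B_R)}\le e^{CR^2}\big(r_R(u)+\|u-G\|_{H^{-3}(B_{R_0+1})}\big)
\]
whenever $R\ge R_0+1$ and $\|u\|_{L^2(B_R)}\le C_0$. Here $C$ depends only on $R_0,c_0,C_0$.
\end{lemma}
\begin{proof}
Take $\phi_0\in C_c^\infty(B_{R_0+1})$ with $\phi_0\ge0$ and $\phi_0=1$ on $B_{R_0}$. If $l$ is affine and has unit norm, then $|\{|l|\le s\}\cap B_{R_0}|\le Cs$. Hence $\int G\phi_0l^2\ge s^2(c_0-C\sqrt s)\ge c$ for a suitable $s$. We can therefore find affine functions $l_1,l_2,l_3$ with bounded coefficients such that $\phi_k=\phi_0l_k$ satisfies
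\[
\int G\phi_k=0,\qquad\int G\phi_k\,v=e_k.
\]
Set $\mathsf a_k=\int G\nabla\phi_k$ and $\mathsf c_k=\int G\,v\times\nabla\phi_k$, and let $\mathfrak e=r_R(u)+\|u-G\|_{H^{-3}}$.

The operator $\mathcal L=(v-v_*)\times(\nabla_v-\nabla_{v_*})$ is skew-symmetric and annihilates every $S$ in the definition of $r_R$. Thus, for $\Phi\in C_c^\infty(B_R)$,
\[
\Big|\iint uu_*\,\mathcal L[\Phi(v)\phi_k(v_*)]\Big|\le Cr_R(u)\|\Phi\|_{H^1}.
\]
We carry out the integration in $v_*$ and replace $u_*$ by $G_*$ in the resulting moments. This gives
\begin{equation}\label{rig1}
\Big|\int u\,\big(e_k\times\nabla\Phi+\Phi\,(v\times\mathsf a_k-\mathsf c_k)\big)\Big|\le CR\,\mathfrak e\,\|\Phi\|_{H^1}.
\end{equation}
Choosing $\Phi=\phi_l$ and replacing $u$ by $G$ once more, we find
\[
|e_k\times\mathsf a_l+e_l\times\mathsf a_k|\le CR\mathfrak e.
\]
The case $k=l$ bounds the components of $\mathsf a_k$ orthogonal to $e_k$. The case $k\ne l$ then compares the remaining components. Hence $|\mathsf a_k-\lambda e_k|\le CR\mathfrak e$ with $\lambda=\mathsf a_1\cdot e_1$.

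Insert this in \eqref{rig1}, take the cross product with $e_k$, and sum over $k$. Since $\sum_ke_k\times(e_k\times Z)=-2Z$, we obtain
\[
\Big|\int u\,(\nabla\Phi+\Phi\nabla p_0)\Big|\le CR^2\mathfrak e\|\Phi\|_{H^1},\qquad p_0=\frac12\sum_k(e_k\times\mathsf c_k)\cdot v-\frac\lambda2|v|^2.
\]
Here $|p_0|\le C$, so $\|\nabla(ue^{-p_0})\|_{H^{-1}(B_R)}\le e^{CR^2}\mathfrak e$.

Let $\alpha$ be the mean of $ue^{-p_0}$ on $B_R$. By Bogovskii's theorem \cite{Galdi}, $ue^{-p_0}-\alpha=\nabla\cdot W$ for some $W\in H^1_0(B_R)$ with $\|W\|_{H^1}\le CR\|ue^{-p_0}-\alpha\|_{L^2}$. Testing with $W$ gives
\[
\|u-\alpha e^{p_0}\|_{L^2(B_R)}\le e^{CR^2}\mathfrak e.
\]
Testing this against $\phi_0$ shows that $|\alpha-\alpha_G|\le e^{CR^2}\mathfrak e$, where $\alpha_G=\int G\phi_0\big/\int e^{p_0}\phi_0\in[c,C]$. We take $p_G=p_0+\log\alpha_G$.
\end{proof}

We will also use the elementary fact that, for $p,p'$ in a bounded subset of $\mathcal P$,
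\begin{equation}\label{par}
|p-p'|\le C\|e^p-e^{p'}\|_{L^2(B_3)}.
\end{equation}

We now define the crossing term. Let $(k,\xi)\in2\pi\mathbb Z^3\times\R^3$ be dual to $(x,w)$. For $0<\epsilon\le1$, let $\A$ be the self-adjoint Fourier multiplier whose symbol vanishes at $k=0$ and otherwise equals
\[
\mathfrak a(k,\xi)=\frac{k\cdot\xi}{|k|^2\langle\xi\rangle}e^{-\epsilon^2|\xi|^2}.
\]
There is an odd Schwartz vector field $\mathcal K$ such that
\[
\langle\A U,U\rangle=\iiint U(x,w)\,\mathcal K(w-w_*)\cdot\mathcal B[\tilde U(\cdot,w_*)](x)\,dw_*\,dw\,dx .
\]
If $\mathcal K(z)$ were replaced by $z$, this would be twice the integral of the momentum of $U$ against $\mathcal B$ of its density fluctuation, as in \eqref{cross0}.

\begin{lemma}\label{lem:A}
Let $U\in L^2(\T^3\times\R^3)$ with $\bar U=0$. Then
\[
\|\A U\|_{L^6_xH^1_w}\le C_\epsilon\|U\|_{L^2},\qquad\|\A U\|_{L^\infty}+\|\nabla_w\A U\|_{L^\infty}\le C_\epsilon\|U\|_{L^\infty_xL^2_w}.
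\]
If $U$ is smooth in $x$ and compactly supported in $w$, then
\[
2\langle\A U,w\cdot\nabla_xU\rangle\ge\|U\|^2_{L^2_xH^{-3/2}_w}-2\epsilon\|U\|_{L^2}^2.
\]
\end{lemma}
\begin{proof}
The first two bounds hold because $\mathcal B$ maps $L^2$ to $H^1\subset L^6$ and has an integrable kernel. For the last one, $w\cdot\nabla_x$ becomes $-k\cdot\nabla_\xi$ on the Fourier side. The left side therefore equals $\sum_k\int(k\cdot\nabla_\xi\mathfrak a)|\hat U|^2d\xi$, and
\[
k\cdot\nabla_\xi\mathfrak a\ge e^{-\epsilon^2|\xi|^2}\big(\langle\xi\rangle^{-3}-2\epsilon^2|\xi|\big)\ge\langle\xi\rangle^{-3}-\epsilon^2-\epsilon.\qedhere
\]
\end{proof}

\section{Relaxation on a window of small dissipation}\label{sec:win}

For $\theta,\delta\in(0,1)$ and $K\ge1$, the function
\begin{equation}\label{beta}
\beta_{\theta,\delta,K}(z)=\Big(\delta+\frac z{1+z/K}\Big)^\theta
\end{equation}
is admissible, and $N(\beta_{\theta,\delta,K})\le C\delta^{-2}K^4$. From now on $0<\theta\le\theta_0$, where $\theta_0$ is a small constant, and
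\[
\delta=e^{-\theta^{-3/2}},\qquad\eta=\delta^\theta=e^{-\theta^{-1/2}},\qquad K=e^{1/\theta},\qquad R=3\theta^{-1/2},\qquad\beta=\beta_{\theta,\delta,K}.
\]
Then $0\le\beta\le4$ and $N(\beta)\le C\delta^{-6}$.

\begin{proposition}\label{prop}
Let $I=(t_*-\frac32,t_*+\frac32)\subset(0,\infty)$ and $I'=(t_*-\frac12,t_*+\frac12)$. Suppose that
\begin{equation}\label{small}
\int_ID\,dt\le\delta^{16},\qquad\nu_\beta(I\times\T^3\times B_R)\le\delta.
\end{equation}
Then, for all $t\in I'$ outside a set of measure $C\theta^{1/4}$, there is $M\in\mathcal M$ with $|\mathrm u|+\Theta+\Theta^{-1}\le C$ and
\[
\|f(t)-M\|_{L^1}\le\frac C{\log(1/\theta)}.
\]
If $\kappa=0$, both $\theta^{1/4}$ and $1/\log(1/\theta)$ can be replaced by $\theta^{1/2}$.
\end{proposition}

We assume \eqref{small} for the rest of this section. Lemma \ref{lem:Q} then gives
\begin{equation}\label{coll}
\big(|F_0|+|F_1|+\nu_\beta\big)(I\times\T^3\times B_R)\le C\delta^2R+\delta\le2\delta.
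\end{equation}

\subsection{Reformulation for the fast particles}
Set $w=\sqrt\theta\,v$, $h(t,x,w)=\beta(f(t,x,v))$ and $m_\lambda(w)=e^{-\lambda|w|^2/2}$. Norms in $w$ are taken over $B_3$ unless indicated otherwise. Equation \eqref{ren} becomes
\begin{equation}\label{heq}
(\sqrt\theta\,\pa_t+w\cdot\nabla_x+\theta E\cdot\nabla_w)h=\sqrt\theta\,(\Q_\beta+\nu_\beta).
\end{equation}
On $\{f\le\sqrt K\}$ we have $|h-f^\theta|\le\delta^\theta+CK^{-1/2}$. On the complement, $h\le2f^\theta$ and $f^{4\theta}\le K^{-1/4}f$. Hence, at every time,
\begin{equation}\label{hf}
\|h-f^\theta\|_{L^4_{x,w}}\le C\eta .
\end{equation}
We call $t\in I$ \emph{regular} if $D(t)\le\delta$. The other times form a set of measure at most $\delta^{15}$.

\begin{lemma}\label{lem:reg}
There are constants $0<\lambda_0<\lambda_1$ such that the following hold at every regular time.
\begin{enumerate}
\item $\|r_3(h)\|_{L^2_x}\le C\eta$.
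\item For each $x$ in a set of measure at least $c$, there is $\lambda\in[\lambda_0,\lambda_1]$ with $\|h(t,x)-m_\lambda\|_{L^2_w}\le C\theta^{1/2}$. In particular, $\int_{B_1}\bar h\,dw\ge c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $S=[F]^{2\theta}$. By \eqref{hf}, $\|hh_*-F^{2\theta}\|_{L^2_{x,w,w_*}}\le C\eta$. Moreover $|F^{2\theta}-S|\le|F-[F]|^{2\theta}$. H\"older's inequality and Lemma \ref{lem:sph} give
\[
\iiint|w-w_*|^2|F-[F]|^{4\theta}\,dw\,dw_*\,dx\le C(\theta^4R^5D)^{2\theta}\le C\eta^2.
\]

(2) By Lemma \ref{lem:ent}(2), \eqref{hf} and Chebyshev's inequality, there is a set of measure $c_0/2$ on which the bounds of Lemma \ref{lem:ent}(2) hold, $d\le C\delta$, and $\|h-f^\theta\|_{L^2_w}\le C\eta$. At such a point, apply Lemma \ref{lem:rig} in the variable $v$ with $u=G=\sqrt f$. We obtain $p=\alpha+\mu\cdot v-\lambda|v|^2/4$ with $|p|\le C$ and
\[
\|\sqrt f-e^p\|_{L^2(B_R)}\le e^{C/\theta}\delta^{1/2}\le\delta^{1/4}.
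\]
In particular, $\int_{B_R}|v|^2e^{2p}\le C$. If $\lambda\le s^{-2}$ with $1\le s\le R$, the symmetry $v\mapsto-v$ shows that this integral is at least $cs^5$. Hence $\lambda\ge\lambda_0>0$.

As in (1), $\|f^\theta-e^{2\theta p}\|_{L^2_w}\le C\delta^{\theta/2}=C\eta^{1/2}$. Finally, $e^{2\theta p(w/\sqrt\theta)}=m_\lambda(w)(1+O(\theta^{1/2}))$ on $B_3$.
\end{proof}

Let $\varrho_\theta$ be a standard mollifier in $x$ at scale $\theta$, and let $V_\theta=V*\varrho_\theta$. This function is smooth in $x$. By the continuity equation it is Lipschitz in $t$. We claim that
\begin{equation}\label{V}
-C\le V_\theta\le C\theta^{-1/2},\qquad\|V_\theta\|_{H^1}+\|\pa_tV_\theta\|_{L^{6/5}}\le C,\qquad\|E+\nabla V_\theta\|_{L^{6/5}}\le C\theta^{1/2}.
\end{equation}
Indeed, $V=\kappa\,\mathcal G*\rho$, where the Green function satisfies $\mathcal G\ge-C$ and $|\nabla^j\mathcal G|\le C|x|^{-1-j}$. These bounds give $\nabla\mathcal G\in L^{6/5}$ and $\|\nabla\mathcal G-\nabla\mathcal G*\varrho_\theta\|_{L^{6/5}}\le C\theta^{1/2}$. The claim follows because $\rho$ and $\int vf\,dv$ are bounded in $L^1$, and $V$ is bounded in $H^1\subset L^6$.

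For $\lambda\in[0,\lambda_1]$ we remove the expected Boltzmann factor by setting
\[
h_\lambda=e^{\theta\lambda V_\theta}h=(1+O(\theta^{1/2}))h,\qquad X_\lambda(t)=\|\tilde h_\lambda(t)\|_{L^2_{x,w}}\le C.
\]
Since $(\nabla_w+\lambda w)m_\lambda=0$, equation \eqref{heq} gives
\begin{equation}\label{hl}
\begin{aligned}
(\sqrt\theta\,\pa_t+w\cdot\nabla_x)h_\lambda&=-\theta E\cdot(\nabla_w+\lambda w)(h_\lambda-m_\lambda)\\
&\quad+\theta\lambda\big(\sqrt\theta\,\pa_tV_\theta+w\cdot(E+\nabla V_\theta)\big)h_\lambda+\sqrt\theta\,e^{\theta\lambda V_\theta}(\Q_\beta+\nu_\beta).
\end{aligned}
\end{equation}

At a regular time we can apply Lemma \ref{lem:rig} with $R_0=1$, radius $3$, $G=\bar h_\lambda$ and $u=h_\lambda(t,x)$. Note that $r_3(h_\lambda)\le Cr_3(h)$. We get $p(t)\in\mathcal P$ with $|p(t)|\le C$ and
\begin{equation}\label{clos}
X_\lambda\le\|h_\lambda-e^{p(t)}\|_{L^2_{x,w}}\le C\big(\eta+\|\tilde h_\lambda\|_{L^2_xH^{-3}(B_2)}\big).
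\end{equation}

\subsection{Estimate of the crossing term}

\begin{lemma}\label{lem:cross}
There are $c_1\in(0,1)$ and a weight $0\le\omega\le1$ supported in $\overline I$, with $\omega\ge1/2$ on $I'$, such that for every $\lambda\in[0,\lambda_1]$
\[
\int\omega X_\lambda^2\,dt\le C\theta^2\int\omega\|h_\lambda-m_\lambda\|^2_{L^3_xL^2_w}\,dt+C\theta^3+C\eta^{c_1}.
\]
If $\kappa=0$, the first two terms on the right can be omitted.
\end{lemma}
\begin{proof}
Take $\zeta\in C_c^\infty(B_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_2$. Set $U=\zeta\tilde h_\lambda$ and $X=X_\lambda$. By \eqref{clos}, at regular times
\[
X^2\le C_1\big(\eta^2+\|U\|^2_{L^2_xH^{-3/2}(\R^3)}\big).
\]
We fix $\epsilon=1/(4C_1)$ in the definition of $\A$ and put $Y(t)=\langle\A U,U\rangle$. Then $|Y|\le CX^2$.

Multiply \eqref{hl} by $2\omega\zeta\A U$, where $0\le\omega\le1$ is Lipschitz and vanishes outside $I$. Since $\A U$ has zero mean in $x$, the mean $\bar h_\lambda$ makes no contribution to the left side. We estimate the three terms on the right by Lemma \ref{lem:A}.

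After an integration by parts in $w$, the first term contributes at most
\[
C\theta\,\|\A U\|_{L^6_xH^1_w}\|E\|_{L^2}\|h_\lambda-m_\lambda\|_{L^3_xL^2_w}\le C\theta X\|h_\lambda-m_\lambda\|_{L^3_xL^2_w}.
\]
By \eqref{V}, the second contributes at most $C\theta^{3/2}X$. Both vanish if $\kappa=0$. Since $\A U$ and $\nabla_w\A U$ are bounded, \eqref{coll} shows that the third contributes at most $C\delta$ after integration in time.

To justify this computation, we first convolve the equation for $U$ in $(t,x)$, which commutes with $\sqrt\theta\,\pa_t+w\cdot\nabla_x$. The bound on the third term is uniform in the mollification, and the other terms converge.

Using the last inequality of Lemma \ref{lem:A}, and the bound $X\le C$ at the times which are not regular, we arrive at
\[
\frac1{2C_1}\int\omega X^2\le C\sqrt\theta\int|\omega'|X^2+C\int\omega X\big(\theta\|h_\lambda-m_\lambda\|_{L^3_xL^2_w}+\theta^{3/2}\big)+C\eta^2 .
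\]
Now choose
\[
\omega(t)=\big(e^{-c_1\operatorname{dist}(t,I')/\sqrt\theta}-\eta^{c_1}\big)_+,
\]
so that $\sqrt\theta|\omega'|\le c_1(\omega+\eta^{c_1})$. For small $c_1$ the first term on the right is absorbed, up to $C\eta^{c_1}$. Young's inequality finishes the proof.
\end{proof}

We apply this estimate twice. The first application finds the temperature, and the second gains the extra factor $\theta^{1/2}$.

\begin{lemma}\label{lem:lam}
There is $\lambda\in[\lambda_0,\lambda_1]$ such that
\begin{equation}\label{near}
\|h_\lambda-m_\lambda\|_{L^2_{x,w}}\le C(X_\lambda+\theta^{1/2})
\end{equation}
at almost every regular time, and
\[
\int_{I'}X_\lambda^2\,dt\le C\theta^3 .
\]
If $\kappa=0$, the last bound improves to $C\eta^{c_1}$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:cross} with $\lambda=0$ gives $\int_{I'}X_0^2\le C\theta^2$. Choose a regular time $t_0\in I'$ with $X_0(t_0)\le C\theta$ which is a Lebesgue point of $t\mapsto f(t)\in L^1$. The set in Lemma \ref{lem:reg}(2) contains a point $x_0$ with $\|\tilde h(t_0,x_0)\|_{L^2_w}\le C\theta$. The corresponding $\lambda$ therefore satisfies $\|\bar h(t_0)-m_\lambda\|_{L^2_w}\le C\theta^{1/2}$.

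Next, test \eqref{heq} with functions of $w$ in $H^3_0(B_2)\subset C^1$. By \eqref{coll} and the bound on $E$,
\[
\|\bar h(t)-\bar h(t_0)\|_{H^{-3}(B_2)}\le C\theta^{1/2}+C\delta\quad\text{for a.e. }t\in I.
\]
Consequently, $\|h_\lambda-m_\lambda\|_{L^2_xH^{-3}(B_2)}\le C(X_\lambda+\theta^{1/2})$.

We apply Lemma \ref{lem:rig} with $G=m_\lambda$. The choice $u=G$ shows that $e^{p_G}=m_\lambda$. The choice $u=h_\lambda(t,x)$ then gives \eqref{near}.

Since $h_\lambda$ is bounded, \eqref{near} implies
\[
\|h_\lambda-m_\lambda\|_{L^3_xL^2_w}\le\|\tilde h_\lambda\|_{L^3_xL^2_w}+\|\bar h_\lambda-m_\lambda\|_{L^2_w}\le C(X_\lambda^{2/3}+\theta^{1/2})
\]
at regular times. We insert this in Lemma \ref{lem:cross}. The term $C\theta^2X_\lambda^{4/3}\le\frac12X_\lambda^2+C\theta^6$ is absorbed, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
Fix $\lambda$ as in Lemma \ref{lem:lam}. Outside a set of times of measure $C\theta^{1/4}$, a time $t\in I'$ is regular and satisfies \eqref{near} and $X_\lambda^2\le\theta^{11/4}$. We fix such a time and write $p=p(t)$.

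\medskip
\noindent\textbf{Step 1: return to $f$.}
By \eqref{clos}, $\|h_\lambda-e^p\|^2_{L^2_{x,w}}\le C\theta^{11/4}$. With \eqref{near} and \eqref{par}, this gives
\begin{equation}\label{pl}
|p-\log m_\lambda|\le C\theta^{1/2}.
\end{equation}
Define
\[
Z_1=\big\{x:\ \|h_\lambda(x)-e^p\|_{L^2_w}>\theta^{5/4}\ \text{ or }\ r_3(h_\lambda(x))>\eta^{1/2}\big\}.
\]
Then $|Z_1|\le C\theta^{1/4}$.

For $x\notin Z_1$ we have $\int_{B_1}h_\lambda(x)\ge c$, so Lemma \ref{lem:rig} applies with $u=G=h_\lambda(x)$. It gives a bounded $p_x\in\mathcal P$ with $\|h_\lambda(x)-e^{p_x}\|_{L^2_w}\le C\eta^{1/2}$. By \eqref{par}, $|p_x-p|\le C\theta^{5/4}$. By \eqref{hf} and Chebyshev's inequality,
\[
|e^{\theta\lambda V_\theta}f^\theta-e^{p_x(w)}|\le\eta^{1/4}\quad\text{on }\Omega:=\big((\T^3\setminus Z_1)\times B_R\big)\setminus Z_2,
\]
where $Z_2$ has $(x,v)$-measure at most $C\theta^{-3/2}\eta^{1/2}\le\eta^{1/4}$. Taking logarithms and dividing by $\theta$, we find
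\[
\log f=\theta^{-1}p(\sqrt\theta\,v)-\lambda V_\theta(x)+O(\theta^{1/4})\quad\text{on }\Omega.
\]
By \eqref{pl}, we can write $\theta^{-1}p(\sqrt\theta\,v)=\alpha+\log M(v)$, where $\alpha\in\R$ and $M\in\mathcal M$ satisfies $|\mathrm u|+\Theta+\Theta^{-1}\le C$. Thus
\begin{equation}\label{PB}
f=(1+O(\theta^{1/4}))\,n(x)M(v)\quad\text{on }\Omega,\qquad n=e^{\alpha-\lambda V_\theta}.
\end{equation}

\medskip
\noindent\textbf{Step 2: the exceptional set.}
We have $\iint_{\Omega^c}M\le C\theta^{1/4}$. By Lemma \ref{lem:ent}(1) and the energy bound, $\iint_{\Omega^c}f\le C/\log(1/\theta)$.

By \eqref{V}, $V_\theta\le C$ on at least half of the torus. Hence \eqref{PB} and $\iint f=1$ give $\alpha\le C$. Since $V_\theta\ge-C$, it follows that $n\le C$. Therefore
\begin{equation}\label{fn}
\|\rho-n\|_{L^1}\le\|f-nM\|_{L^1}\le\frac C{\log(1/\theta)}.
\end{equation}

\medskip
\noindent\textbf{Step 3: the Poisson equation.}
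Let $\rho_\theta=\rho*\varrho_\theta$ and $s=\operatorname{sgn}(\lambda V_\theta-\alpha)$. If $\kappa>0$, multiply $-\Delta V_\theta=\kappa(\rho_\theta-1)$ by $\tanh(j(\lambda V_\theta-\alpha))$ and let $j\to\infty$. This gives $\int(\rho_\theta-1)s\ge0$. The same holds for $\kappa=0$, since $s$ is then constant.

On the other hand, $(n-1)s=-|n-1|$. Hence
\[
\|n-1\|_{L^1}\le\int(\rho_\theta-n)s\le\|\rho-n\|_{L^1}+C\theta\|\nabla n\|_{L^1}\le\|\rho-n\|_{L^1}+C\theta.
\]
Together with \eqref{fn}, this proves the first assertion.

If $\kappa=0$, we keep only the times at which $X_\lambda^2\le\eta^{c_1/2}$, and we replace $\theta^{5/4}$ by $\theta^{3/2}$ in the definition of $Z_1$. The discarded times and $Z_1$ then have measure at most $\eta^{c_1/4}$, and the relative error in \eqref{PB} is $O(\theta^{1/2})$. Since $1/\log(1/\eta)=\theta^{1/2}$, the right side of \eqref{fn} becomes $C\theta^{1/2}$. Step 3 is unchanged. \qed

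\section{Large-time behavior}\label{sec:lt}

It remains to find windows on which \eqref{small} holds. We begin with a bound on the defect measures.

\begin{lemma}\label{lem:nu}
For every admissible $\gamma$, every $L\ge1$ and $0\le t_1<t_2$,
\[
\nu_\gamma\big((t_1,t_2)\times\T^3\times B_L\big)\le CN(\gamma)\Big(1+\frac{t_2-t_1}{\sqrt L}+L\int_{t_1}^{t_2}(\sqrt D+D)\,dt\Big).
\]
\end{lemma}
\begin{proof}
Let $\gamma_0=\gamma-\gamma(0)$, so that $0\le\gamma_0(f)\le N(\gamma)\min(1,f)$. We test \eqref{ren} with $\chi_L(v)$. The boundary terms in time are at most $N(\gamma)$, and Lemma \ref{lem:Q} bounds the collision term. For the field term,
\begin{equation}\label{fieldcut}
\iint|E||\nabla\chi_L|\gamma_0(f)\le\frac CL\|E\|_{L^2}\Big(L^3\iint_{|v|>L}\gamma_0(f)^2\Big)^{1/2}\le\frac{CN(\gamma)}{\sqrt L}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We may assume that $T$ is large. Choose $\theta$ so that $T=\delta^{-48}$, that is, $\theta^{-3/2}=\frac1{48}\log T$. Lemma \ref{lem:nu} with $L=T^{1/3}\ge R$ gives
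\[
\nu_\beta\big((0,T)\times\T^3\times B_R\big)\le C\delta^{-6}T^{5/6}=C\delta^2T.
\]
Also $\int_0^TD\le C$. Among the integers $t_*\in[2,T-2]$, condition \eqref{small} therefore fails for at most $C\delta T+C\delta^{-16}\le C\delta T$ of them. We apply Proposition \ref{prop} on the other windows, and we use $\F\le2$ at all remaining times. This gives
\[
\frac1T\int_0^T\F\,dt\le\frac CT+C\delta+C\theta^{1/4}+\frac C{\log(1/\theta)}\le\frac C{\log\log T}.
\]
For $\kappa=0$ the bound is $C\theta^{1/2}\le C(\log T)^{-1/3}$.
\end{proof}

For Theorem \ref{thm:conv} we need the defect to be small on \emph{every} late window. This is the only step that uses compactness.

\begin{lemma}\label{lem:van}
For every admissible $\gamma$ and every $L$, we have $\nu_\gamma((t-2,t+2)\times\T^3\times B_L)\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $t_n\to\infty$. Consider $f_n=f(t_n+\cdot)$ and $g_n=\sqrt{f_n}$ on the time interval $(-3,3)$. The total dissipation of $f_n$ tends to zero. It suffices to prove the claim along a subsequence.

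\medskip
\noindent\textbf{Step 1: strong compactness.}
We use the following form of the averaging lemma \cite{PS}. Suppose that $u_n$ is bounded in $L^\infty$ and that $(\pa_t+v\cdot\nabla_x)u_n=\mu_n+\nabla_v\cdot\mu_n'$, with locally bounded sequences of measures $\mu_n,\mu_n'$. Then $\int u_n\Phi\,dv$ is relatively compact in $L^1_{loc}$ for every $\Phi\in C_c^\infty(\R^3)$.

By Lemmas \ref{lem:Q} and \ref{lem:nu}, this applies to $u_n=\gamma_\tau(f_n)$, where $\gamma_\tau=\beta_{1/2,\tau,1/\tau}$ is given by \eqref{beta}. Since
\begin{equation}\label{sqrt}
|\gamma_\tau(z)-\sqrt z|\le\sqrt\tau\,(1+z),
\end{equation}
the velocity averages of $g_n$ are relatively compact as well.

Fix $L\ge1$ and $s\in(0,1)$. At the points $(t,x)$ where $\|g_n\|_{L^2_v}\le1/s$ and $\int_{B_L}g_n\ge s$, Lemmas \ref{lem:sph} and \ref{lem:rig} give $p\in\mathcal P$ with
\[
|p|\le C_{s,L},\qquad\|g_n-e^p\|_{L^2(B_L)}\le C_{s,L}\sqrt{d(t_n+t,x)}.
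\]
The remaining points contribute at most $C_Ls$ to the integral of $g_n$ over $(-3,3)\times\T^3\times B_L$. Hence mollification in $v$ changes $g_n$ by an amount in $L^1_{loc}$ which tends to zero with the mollification scale, uniformly as $n\to\infty$.

It follows that $g_n$ is relatively compact in $L^1_{loc}$. By the entropy and energy bounds, a subsequence of $f_n$ converges in $L^1$ to some $f_\infty$, which has unit mass and obeys the same bounds. The fields converge in $L^1$ to the field $E_\infty$ of $f_\infty$. The density of $f_\infty$ is bounded in $L\log L$, so $E_\infty\in L^\infty_tW^{1,1}_x$ by the Calder\'on--Zygmund theory.

\medskip
\noindent\textbf{Step 2: the limit has no defect.}
Let $\mathcal T=\pa_t+v\cdot\nabla_x+E_\infty\cdot\nabla_v$. By Lemma \ref{lem:Q}, for each admissible $\gamma$ the shifted defect measures converge in distributions to $\mathcal T\gamma(f_\infty)\ge0$.

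Take $b_j(z)=z/(1+z/j)$. We test $\mathcal Tb_j(f_\infty)$ with $\chi_L$ and let $L\to\infty$, using \eqref{fieldcut} and $\iint f_\infty=1$. This shows that the total mass of this measure is at most
\[
\operatorname*{ess\,sup}_t\iint\big(f_\infty-b_j(f_\infty)\big)\le\frac C{\log j}.
\]
The function $u=b_j(f_\infty)$ is bounded, and the vector field $(v,E_\infty)$ is divergence free and belongs to $L^1_tW^{1,1}_{loc}$. By the DiPerna--Lions commutator lemma \cite[Lemma II.1]{DL}, the commutator of $\mathcal T$ with mollification in $(x,v)$, applied to $u$, tends to zero in $L^1_{loc}$. The chain rule therefore shows that $\mathcal T\gamma(u)$ is a measure of total variation at most $C\|\gamma'\|_{L^\infty}/\log j$.

Letting $j\to\infty$, we obtain $\mathcal T\gamma(f_\infty)=0$. Nonnegative measures which tend to zero in distributions tend to zero on compact sets, and the lemma follows.
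\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We first claim that \eqref{small} implies
\begin{equation}\label{center}
\F(t_*)\le C\big(\log(1/\theta)\big)^{-1/2}.
\end{equation}
Let $s$ be a Lebesgue point of $f$ close to $t_*$. By Proposition \ref{prop}, there are a Lebesgue point $s'\in(s-C\theta^{1/4},s)$ and a Maxwellian $M$ with bounded parameters such that $\|f(s')-M\|_{L^1}\le C/\log(1/\theta)$.

We use \eqref{ren} with $\gamma_\tau$, $\tau=\theta^{1/4}$, and the test function $\chi_{R/2}\sqrt M\ge0$. The defect measure has a favorable sign. By Lemma \ref{lem:Q}, the collision term contributes at most $C\tau^{-6}R\delta^8\le\theta$. Since $\gamma_\tau(f)\le1+\sqrt f$, the field term contributes at most $C(s-s')$. Together with \eqref{sqrt}, this gives
\[
\iint\sqrt{f(s)M}\ge\iint\sqrt{f(s')M}-C\theta^{1/8}.
\]
For probability densities,
\[
2-2\iint\sqrt{fM}=\|\sqrt f-\sqrt M\|_{L^2}^2\le\|f-M\|_{L^1}\le2\|\sqrt f-\sqrt M\|_{L^2}.
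\]
Hence $\|f(s)-M\|_{L^1}\le C(\log(1/\theta))^{-1/2}$. These Maxwellians lie in a compact subset of $L^1$, and $f$ is weakly continuous. Letting $s\to t_*$ proves \eqref{center}.

Now fix $\theta$. By Lemmas \ref{lem:ent} and \ref{lem:van}, condition \eqref{small} holds for all large $t_*$. Thus \eqref{center} bounds $\limsup_{t\to\infty}\F(t)$, and letting $\theta\to0$ gives $\F(t)\to0$. Moreover,
\[
\|E\|_{L^1}\le C\|\rho-1\|_{L^1}\le C\F,\qquad\|E\|_{L^2}\le C,
\]
so $E(t)\to0$ in $L^p$ for $p<2$.

If the defect measures vanish, we choose $\theta$ so that $\delta^{16}=\varepsilon$. Then \eqref{center} is \eqref{point}.
\end{proof}

\begin{remark}
Both theorems, including \eqref{point}, also hold for $\kappa>0$ with the hard-sphere Boltzmann operator. Here $\Q_\beta=\beta'(f)Q(f)$, $\nu_\beta=0$, and $d$ is Boltzmann's entropy production, as for the renormalized solutions of Lions \cite{Li1}. Lemmas \ref{lem:nu} and \ref{lem:van} are then not needed, and the collision operator enters only through Lemmas \ref{lem:Q} and \ref{lem:sph}.

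To check these, let $z=v-v_*$, let $F'$ be the value of $F=\sqrt{ff_*}$ after a collision, and put $\mathfrak d=\iint|z|(F'-F)^2d\sigma\,dv_*$. Then
\[
c\iint|z||F-[F]|^2\le\int\mathfrak d\,dv\le d,
\]
which gives Lemma \ref{lem:sph}. Writing $F'^2-F^2=(F'-F)^2+2F(F'-F)$, we also get
\[
|\beta'(f)Q(f)|\le N(\beta)\,\mathfrak d+CN(\beta)\Big(\mathfrak d\int|z|f_*\,dv_*\Big)^{1/2}.
\]
This gives Lemma \ref{lem:Q} with $R^2$ in place of $R$, which affects neither \eqref{coll} nor \eqref{center}.
\end{remark}

\end{document}
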